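\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Rh}{\hat{\mathbb{R}}^d}
\newcommand{\Om}{\mathcal{O}^{-}_{f}}
\newcommand{\Jc}{J_{\mathrm{cap}}}
\newcommand{\capacity}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\title{Julia sets of quasimeromorphic mappings with or without poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Warren established the basic properties of the Julia set for quasimeromorphic mappings of transcendental type that have a pole. We remove the need for a pole, which proves a conjecture of Bergweiler and Nicks. We also strengthen the conclusions: the Julia set locally has infinite Hausdorff measure for every gauge $(\log(1/t))^{-s}$, and periodic points accumulate at each of its points. The same method proves Bergweiler's conjectures on backward orbits and capacity for quasiregular self-maps of the sphere whose degree exceeds their inner dilatation.
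\end{abstract}

\section{Introduction}

Quasiregular and quasimeromorphic mappings carry much of complex function theory over to $\R$, $d\geq 2$. The dilatation of their iterates is usually unbounded, so Montel's theorem is not available for the study of their dynamics. Since the work of Sun and Yang \cite{SY}, the Julia set has therefore been defined by asking that the forward orbit of every neighbourhood omit only a small set.

Two meanings of `small' are in use. Write $\Rh=\R\cup\{\infty\}$, let $\Omega$ be $\R$ or $\Rh$, and let $f:\Omega\to\Omega$ be quasiregular. Bergweiler \cite{Be13} and Bergweiler and Nicks \cite{BN} work with
\[
\Jc(f):=\Big\{x\in\Omega:\capacity\Big(\Omega\setminus\bigcup_{k\geq1}f^k(U)\Big)=0\text{ for all open }U\ni x\Big\}.
\]
They show that this set is non-empty if $\Omega=\Rh$ and $\deg(f)>K_I(f)$, and also if $\Omega=\R$ and $f$ is of transcendental type, meaning that $f$ has no limit at infinity. Nicks and Sixsmith \cite{NS1}, for mappings of punctured space, and Warren \cite{Warren}, for quasimeromorphic mappings of transcendental type with at least one pole, were able to require the omitted set to be finite. Warren's main theorem \cite[Theorem~1.3]{Warren} says that the resulting Julia set is perfect and invariant, is approximated by backward orbits, and has the classical blowing-up property.

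For mappings of transcendental type without poles, Bergweiler and Nicks proved these properties of $\Jc(f)$ under the assumption that $f$ is locally Lipschitz \cite[Theorem~1.6]{BN}, and conjectured that no assumption is needed. They confirmed this when $d=2$, when the local index is bounded, and when $f$ does not have the pits effect. Later, under growth conditions on $f$, it was shown that $\Jc(f)$ has positive capacity \cite{NS2} and dimension at least one \cite{BT}. To our knowledge the general case has remained open. The aim of this paper is to settle it, and to add to Warren's theorem two further conclusions which hold whether or not there are poles.

We write $\Om(x):=\bigcup_{k\geq0}f^{-k}(x)$ for the backward orbit of $x$, and $E(f)$ for the set of $x\in\Rh$ whose backward orbit is finite. The following is Warren's definition with the requirement of a pole deleted.

\begin{defn}
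Let $f:\R\to\Rh$ be a quasimeromorphic mapping of transcendental type. The Julia set $J(f)$ consists of $\overline{\Om(\infty)}$, together with those $x\notin\overline{\Om(\infty)}$ such that $\Rh\setminus\bigcup_{k\geq0}f^k(U)$ is finite for every neighbourhood $U\subset\Rh\setminus\overline{\Om(\infty)}$ of $x$.
\end{defn}

When $f$ has no poles, it is not evident that $J(f)$ contains any point besides $\infty$. Our first result shows that the two definitions agree.

\begin{thm}\label{Agree}
Let $f:\R\to\R$ be a quasiregular mapping of transcendental type. Then $J(f)=\Jc(f)\cup\{\infty\}$. Moreover, $J(f^n)=J(f)$ for all $n\in\mathbb N$.
\end{thm}

For $s>0$, let $H_s$ be the Hausdorff measure on $\Rh$ associated with the chordal metric and the gauge function $(\log(1/t))^{-s}$. Our main result is as follows.

\begin{thm}\label{Main}
Let $f:\R\to\Rh$ be any quasimeromorphic mapping of transcendental type, and let $U\subset\Rh$ be an open set meeting $J(f)$. Then:
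\begin{description}
\item[(i)] $J(f)$ is infinite.
\item[(ii)] $J(f)$ is perfect.
\item[(iii)] For $x\in\R$, we have $x\in J(f)$ if and only if $f(x)\in J(f)$.
\item[(iv)] $J(f)\subset\overline{\Om(x)}$ whenever $x\in\Rh\setminus E(f)$.
\item[(v)] $J(f)=\overline{\Om(x)}$ whenever $x\in J(f)\setminus E(f)$.
\item[(vi)] Each $x\in\Rh\setminus E(f)$ equals $f^k(w)$ for some $w\in U$ and $k\geq1$.
\item[(vii)] $H_s(J(f)\cap U)=\infty$ for every $s>0$.
\item[(viii)] $U$ contains infinitely many periodic points of $f$.
\end{description}
\end{thm}

Warren's theorem is (i)--(vi) for mappings with a pole. For mappings without poles, Theorems~\ref{Agree} and~\ref{Main} prove the conjecture of Bergweiler and Nicks. The analogue of (viii) for mappings whose iterates have uniformly bounded dilatation is due to Siebert \cite{Si} and to Okuyama and Pankka \cite{OP2}. We do not claim that the periodic points in (viii) lie in $J(f)$.

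For self-maps of $\Rh$ with $\deg(f)>K_I(f)$, Bergweiler proved (iv)--(vi) when $f$ is Lipschitz \cite[Theorems~1.5 and~1.6]{Be13}. He conjectured that this hypothesis is superfluous and that $\Jc(f)$ always has positive capacity. Both conjectures are true.

\begin{thm}\label{Sphere}
Let $f:\Rh\to\Rh$ be quasiregular, let $K>1$ satisfy $K_I(f)\leq K<\deg(f)$, and put
\begin{equation}\label{exponent}
s=(d-1)\frac{\log\deg(f)}{\log K}.
\end{equation}
Then \textup{(i)--(vi)} hold for $\Jc(f)$, and $\Jc(f^n)=\Jc(f)$ for all $n\in\mathbb N$. Moreover, $H_s(\Jc(f)\cap U)>0$ for every open set $U$ meeting $\Jc(f)$. In particular, $\capacity(\Jc(f))>0$.
\end{thm}

All three theorems depend on a lower bound for the size of backward orbits, which extends and sharpens \cite[Theorem~1.5]{Warren}.

\begin{thm}\label{Size}
Let $f$ be as in Theorem~\ref{Main} or Theorem~\ref{Sphere}, and let $x\in\Rh\setminus E(f)$. In the first case $H_s\big(\overline{\Om(x)}\big)=\infty$ for every $s>0$. In the second case $H_s\big(\overline{\Om(x)}\big)>0$ for $s$ given by \eqref{exponent}. In both cases $\overline{\Om(x)}$ has positive capacity.
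\end{thm}

Bergweiler obtained the exponent \eqref{exponent} for Julia sets that avoid the branch set \cite{Be13}, and for all non-exceptional backward orbits when $d=2$, where he also showed it to be sharp \cite{BeSize}. These proofs count well separated preimages. For $d\geq3$ the branch set is not discrete, and preimages may coalesce at every step. We make no attempt to separate them. Instead we show that a small set containing $m$ preimages of one point is mapped with H\"older exponent $(m/K)^{1/(d-1)}$, with uniform constants. The gain in the exponent pays for the loss in the count.

Section~2 collects the known results that we need. Theorem~\ref{Size} is proved for finite degree in Section~3 and for transcendental type in Section~4. Section~5 deduces the other theorems, apart from Theorem~\ref{Main}(viii), which is the subject of Section~6.

\section{Preliminary results}

\subsection{Quasiregular and quasimeromorphic mappings}

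Our general reference is \cite{Ri}. A continuous map $f\in W^1_{d,loc}(G)$, where $G\subset\R$ is open, is $K$-quasiregular if
\[
\sup_{|v|=1}|Df(x)v|^d\leq KJ_f(x)\quad\text{and}\quad J_f(x)\leq K\inf_{|v|=1}|Df(x)v|^d\quad\text{a.e.}
\]
The least constants in these two inequalities are $K_O(f)$ and $K_I(f)$ respectively, and both are submultiplicative under composition. M\"obius charts extend the definition to mappings between open subsets of $\Rh$, which are also called quasimeromorphic. Unless they arise as limits, our mappings are assumed to be non-constant on each component of their domain. They are then open, discrete, sense-preserving and locally H\"older continuous.

We write $B(x,r)$ and $S(x,r)$ for Euclidean balls and spheres, and $|A|$ for Lebesgue measure. With $i(x,f)$ denoting the local index, put
\[
n(A,a,f):=\sum_{x\in A\cap f^{-1}(a)}i(x,f),\qquad N(A,f):=\sup_a n(A,a,f).
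\]
The index is multiplicative under composition, and $N(B(x,r),f)=i(x,f)$ for small $r$. If $A$ is open and relatively compact in the domain of $f$, and $a\notin f(\partial A)$, then $n(A,a,f)$ is the topological degree, so it is locally constant in $a$. If $f:A\to V$ is proper and $V$ is a domain, then $n(A,a,f)$ has the same finite value for all $a\in V$, the degree of $f$ on $A$. For small $\varepsilon$, the component of $f^{-1}(B(f(x),\varepsilon))$ containing $x$ is mapped properly onto $B(f(x),\varepsilon)$, and it shrinks to $x$ as $\varepsilon\to0$. The same holds at a pole, with chordal balls.

By Rickman's Picard theorem \cite[Chapter~IV]{Ri}, a mapping of transcendental type takes all but finitely many values infinitely often. Hence $E(f)$ is finite, and if $x\notin E(f)$ then $\Om(x)$ contains a point of $\R$ with infinitely many preimages. In particular, $\Om(x)$ accumulates at infinity.

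We shall use Harnack's inequality \cite[Chapter~VI]{Ri} in the following form. There exists $\gamma=\gamma(d,K)>1$ such that, if $F$ is $K$-quasiregular and $|F|>1$ in $B(w,2\varepsilon)$, then
\begin{equation}\label{Harnack}
\log|F(w)|\leq\gamma\log|F(w')|\quad\text{for }|w'-w|\leq\varepsilon.
\end{equation}

\subsection{Capacity of a condenser}

For $A\subset\R$ open and $Q\subset A$ compact, $\capacity(A,Q)$ is the infimum of $\int_A|\nabla u|^d$ over continuous $u\in W^1_d(A)$ with compact support and $u\geq1$ on $Q$. For $r<R$ we have
\[
\capacity\big(B(x,R),\overline{B}(x,r)\big)=\omega\,(\log(R/r))^{1-d},
\]
where $\omega$ is the area of the unit sphere. A closed set has capacity zero if $\capacity(A,Q)=0$ for all its compact subsets $Q\subset\R$ and all bounded open $A\supset Q$. Below, $c_d$ denotes constants depending only on $d$.

\begin{lem}\label{Cap}
\begin{description}
\item[(a)] If $F$ is quasiregular on $A$ and $n(Q,a,F)\geq m$ for all $a\in F(Q)$, then $\capacity(F(A),F(Q))\leq m^{-1}K_I(F)\capacity(A,Q)$.
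\item[(b)] If $F:A\to V$ is proper and quasiregular of degree $m$, then $\capacity(A,Q)\leq mK_O(F)\capacity(V,F(Q))$.
\item[(c)] If $A$ is bounded and $Q$ is connected, then $(\diam Q)^d\leq c_d|A|\capacity(A,Q)^{d-1}$.
\item[(d)] A closed set $X$ with $H_s(X)>0$ for some $s>d-1$ has positive capacity.
\end{description}
\end{lem}

Part (a) is Martio's inequality \cite{Ma}, \cite[Theorem~II.10.11]{Ri}. Part (b) follows by composing test functions with $F$. Part (c) is \cite[Lemma~5.9]{MRV}, and (d) is due to Wallin \cite{Wallin}; see \cite[Lemma~2.11]{BN}. We also need Gehring's oscillation inequality, which is the Sobolev embedding on spheres integrated over the radius: if $u\in W^1_d(B(y,R))$ is continuous, then
\begin{equation}\label{osc}
\int_0^R\Big(\operatorname*{osc}_{S(y,t)}u\Big)^d\,\frac{dt}{t}\leq c_d\int_{B(y,R)}|\nabla u|^d.
\end{equation}

\subsection{Rescaling and islands}

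Case (a) of the next lemma is due to Miniowitz \cite{Mi}, and case (b) to Okuyama and Pankka \cite{OP1}. See \cite[Theorems~2.2--2.4]{OP2} for the statements.

\begin{lem}\label{Rescale}
Let $z\in\R$ and let $F_m$ be $K$-quasimeromorphic mappings. Suppose that either
\begin{description}
\item[(a)] the $F_m$ are defined in a fixed neighbourhood of $z$ and are not equicontinuous at $z$ in the chordal metric, or
\item[(b)] the $F_m$ all equal one mapping, with an isolated essential singularity at $z$.
\end{description}
Then, along a subsequence, there exist $x_m\to z$ and $\rho_m\to0^+$ such that $F_m(x_m+\rho_mv)$ converges locally uniformly to a non-constant quasimeromorphic mapping $h$ on $\R$, or possibly on $\R\setminus\{0\}$ in case \textup{(b)}. The mapping $h$ omits at most $q=q(d,K)$ values.
\end{lem}

Suppose that $h(v)=b\in\R$. Choose a small closed ball $B$ about $v$ with $b\notin h(\partial B)$. If $\varepsilon$ is small, then for large $m$ the image of $x_m+\rho_mB$ under $F_m$ meets $B(b,\varepsilon)$, while the image of its boundary does not. This proves the following.

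\begin{lem}\label{Islands}
In Lemma~\ref{Rescale}, let $b\in\R$ be a value of $h$ and let $\varepsilon>0$ be sufficiently small. Then, for every neighbourhood $G$ of $z$ and all large $m$ in the subsequence, some open set with closure in $G$ is mapped properly onto $B(b,\varepsilon)$ by $F_m$. In case \textup{(b)} this closure lies in $G\setminus\{z\}$.
\end{lem}

Given $f$, an \emph{island of order $n$} over a domain $V$ is a non-empty open set $W$, not necessarily connected, on which $f^n$ is defined and which $f^n$ maps properly onto $V$. Islands can be composed: if in addition $W'\subset V$ is an island of order $n'$ over $V'$, then $W\cap f^{-n}(W')$ is an island of order $n+n'$ over $V'$.

\subsection{Known results on Julia sets}

We take only the following facts from the existing iteration theory.

\begin{thm}\label{Known}
\begin{description}
\item[(a)] If $f$ is of transcendental type and has a pole, then $J(f)$ is infinite \textup{\cite[Theorem~1.3(i)]{Warren}}.
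\item[(b)] If $f$ is of transcendental type and has no poles, then $\Jc(f)$ is infinite \textup{\cite[Theorem~1.1]{BN}}.
\item[(c)] If $f:\Rh\to\Rh$ and $\deg(f)>K_I(f)$, then $\Jc(f)\neq\varnothing$, and $E(f)$ is finite and disjoint from $\Jc(f)$ \textup{\cite[Theorems~1.1 and~1.4]{Be13}}.
\end{description}
\end{thm}

\section{Proof of Theorem~\ref{Size} when $f$ has finite degree}

Martio \cite{Ma} showed that a quasiregular mapping $F$ is H\"older continuous at $x$ with exponent $(i(x,F)/K_I(F))^{1/(d-1)}$, with constants depending on $x$. The uniformity of these constants is considered in \cite{Be13}. We need an estimate in which the index is replaced by the number of preimages in a ball. The first step of its proof is akin to the bounds for linear dilatation in \cite{MRV}.

\begin{lem}\label{Schwarz}
Let $F$ be quasiregular near $\overline B(y,R)$, with $|F|<1$, $K_I(F)\leq K$, $K_O(F)\leq K'$ and $N(\overline B(y,R),F)\leq D$. There exists $\theta=\theta(d,K',D)>1$ such that, if $0<r<R/\theta$ and $n(\overline B(y,r),a,F)\geq m\geq1$, then
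\[
\max_{\overline B(y,r)}|F-a|\leq4\,(\theta r/R)^{(m/K)^{1/(d-1)}}.
\]
\end{lem}

\begin{proof}
Denote the maximum by $\sigma$, so that $0<\sigma<2$, and let $u=\min\{|F-a|/\sigma,1\}$. The change of variables formula gives
\[
\int_{B(y,R)}|\nabla u|^d\leq\frac{K'}{\sigma^d}\int_{B(y,R)\cap\{|F-a|<\sigma\}}J_F\leq K'D\,|B(0,1)|.
\]
Choose $\theta$ with $2^{-d}\log\theta>c_dK'D|B(0,1)|$. By \eqref{osc} there exists $t\in(r,\theta r)$ such that the oscillation of $u$ on $S(y,t)$ is less than $1/2$. By the maximum principle $u$ takes the value $1$ on this sphere. Therefore $|F-a|>\sigma/2$ on $S(y,t)$.

It follows that $n(B(y,t),a',F)=n(B(y,t),a,F)\geq m$ for all $a'\in\overline B(a,\sigma/2)$. Apply Lemma~\ref{Cap}(a) with $A=B(y,R)$ and $Q=\overline B(y,t)\cap F^{-1}(\overline B(a,\sigma/2))$. Since $F(A)\subset B(a,2)$ and $F(Q)=\overline B(a,\sigma/2)$, we obtain
\[
\omega\Big(\log\frac4\sigma\Big)^{1-d}\leq\frac Km\,\omega\Big(\log\frac R{\theta r}\Big)^{1-d},
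\]
which rearranges to the required inequality.
\end{proof}

For the rest of this section we work in the following setting.
\begin{description}
\item[(H)] $U\subset V$ are open subsets of $\Rh$, with $V$ connected. The mapping $g:U\to V$ is proper and quasimeromorphic of degree $D$, and $K>1$ satisfies $K_I(g)\leq K<D$. The set $X\subset U$ is compact and infinite, and $g^{-1}(X)\subset X$.
\end{description}
We write $L(A):=\log(1/\diam_\chi A)$, where $\diam_\chi$ is the chordal diameter.

\begin{lem}\label{Holder}
Assume \textup{(H)}. There exist $C,\Lambda>0$ such that every open set $A$ which meets $X$ and has $L(A)\geq\Lambda$ lies in $U$ and satisfies
\[
L(g(A))\geq\big(N(A,g)/K\big)^{1/(d-1)}L(A)-C.
\]
\end{lem}

\begin{proof}
Take $y\in A\cap X$, and compose with chordal rotations so that $y=g(y)=0$. As $X$ is compact, there exists $R\in(0,1)$, independent of $y$, such that $g$ is defined and $|g|<1$ near $\overline B(0,R)$. The chordal and Euclidean metrics are comparable on the unit ball. So, if $\Lambda$ is large, Lemma~\ref{Schwarz} applies with $r=\diam A$ and $m=N(A,g)$. Since $m\leq D$, the result follows on taking logarithms.
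\end{proof}

For a Borel probability measure $\nu$ on $X$, define another by
\[
T\nu(A):=\frac1D\int n(A,a,g)\,d\nu(a).
\]
The operator $T$ is weak$^*$ continuous, because $a\mapsto\sum_{g(x)=a}i(x,g)\varphi(x)$ is continuous whenever $\varphi$ is. It is the usual pull-back of complex dynamics \cite{FLM,Ly}, which was used for uniformly quasiregular mappings in \cite{OP3}.

\begin{prop}\label{Measure}
Assume \textup{(H)} and let $s=(d-1)\log D/\log K$. There exist a probability measure $\mu$ on $X$ with $T\mu=\mu$, and a constant $C_1$, such that
\begin{equation}\label{Frostman}
\mu(A)\leq C_1L(A)^{-s}
\end{equation}
for all Borel sets $A$ of sufficiently small diameter. In particular, $\mu$ has no atoms and $H_s(X)>0$.
\end{prop}

\begin{proof}
For $1\leq m\leq D$, put $\alpha_m=(m/K)^{1/(d-1)}$ and $\beta_m=(m/D)^{1/s}$. Since $D^{1/s}=K^{1/(d-1)}$ and $s>d-1$, we have $\beta_m\leq\alpha_m$. Let $C$ and $\Lambda$ be as in Lemma~\ref{Holder}. As $\alpha_D>1$, we may increase $\Lambda$ so that
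\begin{equation}\label{full}
\alpha_Dt-C\geq t+1\quad\text{for }t\geq\Lambda.
\end{equation}
Put $c=C/(1-\beta_{D-1})$. Then
\begin{equation}\label{step}
\alpha_mt-C+c\geq\beta_m(t+c)\quad\text{for }t\geq\Lambda\text{ and }1\leq m\leq D.
\end{equation}
For $m<D$ this holds because $c-C=\beta_{D-1}c\geq\beta_mc$, and for $m=D$ it follows from \eqref{full}.

Since $X$ is infinite, for each $k$ there is a probability measure $\nu_k$ giving mass $1/k$ to each of $k$ distinct points of $X$. We claim that every non-empty open set $A$ with $L(A)\geq\Lambda$ satisfies
\begin{equation}\label{claim}
\limsup_{n\to\infty}T^n\nu_k(A)\leq(\Lambda+c)^sL(A)^{-s}+\frac1k.
\end{equation}
Put $A_0=A$. For as long as $A_j$ meets $X$ and $L(A_j)\geq\Lambda$, put $m_j=N(A_j,g)$ and $A_{j+1}=g(A_j)$. Let $\pi_j=\prod_{l<j}(m_l/D)$. The definition of $T$ gives $T\nu(A_j)\leq(m_j/D)\nu(A_{j+1})$ for every $\nu$. Using also Lemma~\ref{Holder} and \eqref{step}, we find that whenever $A_j$ is defined and $n\geq j$,
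\begin{equation}\label{iterate}
T^n\nu_k(A)\leq\pi_j\,T^{n-j}\nu_k(A_j)\quad\text{and}\quad L(A_j)+c\geq\pi_j^{1/s}(L(A)+c).
\end{equation}
There are four possibilities.
\begin{enumerate}
\item The construction stops because $A_j\cap X=\varnothing$. Then $T^n\nu_k(A)=0$ for $n\geq j$.
\item It stops because $L(A_j)<\Lambda$. Then \eqref{iterate} gives $T^n\nu_k(A)\leq\pi_j\leq(\Lambda+c)^sL(A)^{-s}$ for $n\geq j$.
\item It does not stop, and $m_j<D$ infinitely often. Then $T^n\nu_k(A)\leq\pi_n\to0$.
\item It does not stop, and $m_j=D$ for all large $j$. Then $L(A_n)\to\infty$ by \eqref{full}. For large $n$ the set $A_n$ therefore contains at most one atom of $\nu_k$, and $T^n\nu_k(A)\leq\nu_k(A_n)\leq1/k$.
\end{enumerate}
This proves \eqref{claim}.

Let $\mu_k$ be a weak$^*$ limit point of the averages $\frac1n\sum_{j<n}T^j\nu_k$, and let $\mu$ be a weak$^*$ limit point of $(\mu_k)$. Then $T\mu_k=\mu_k$, and so $T\mu=\mu$. The mass of an open set is weak$^*$ lower semicontinuous, so \eqref{claim} yields \eqref{Frostman} for open sets, with $C_1=(\Lambda+c)^s$. Passing to small open neighbourhoods extends it to all Borel sets with $L(A)>\Lambda$. Summing \eqref{Frostman} over a cover of $X$ gives $H_s(X)\geq1/C_1$.
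\end{proof}

Now let $f$ be as in Theorem~\ref{Sphere} and let $x\notin E(f)$. The set $X=\overline{\Om(x)}$ is infinite, and $f^{-1}(X)\subset X$ because $f$ is open. Proposition~\ref{Measure} with $g=f$ and $U=V=\Rh$, followed by Lemma~\ref{Cap}(d), proves Theorem~\ref{Size} in this case.

\section{Proof of Theorem~\ref{Size} when $f$ is of transcendental type}

In this section $f:\R\to\Rh$ is quasimeromorphic of transcendental type. We shall find restrictions of $f$ or $f^2$ that satisfy (H) with arbitrarily large degree. The use of the rescaled mappings $f(mw)/m$, and the counting argument applied to them, are adapted from \cite[Sections~3 and~4]{BN}.

Let $M(r):=\max_{|w|=r}|f(w)|$. The first lemma is well known when there are no poles \cite[Lemma~3.4]{Be06}, and we include a proof for completeness.

\begin{lem}\label{Growth}
If $f$ has finitely many poles, then $\log M(r)/\log r\to\infty$ as $r\to\infty$.
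\end{lem}

\begin{proof}
Fix $b\in\R$ with infinitely many preimages, and $r_0$ such that $f$ has no poles in $|w|\geq r_0$ and $f\neq b$ on $S(0,r_0)$. As $f$ is unbounded near infinity, the maximum principle gives $M(r)\to\infty$. It is enough to show that $M(2r)/M(r)\to\infty$.

Suppose that this ratio is bounded along a sequence $r_k\to\infty$. By the maximum principle, the mappings $(f(r_kw)-b)/M(r_k)$ are uniformly bounded for $r_0/r_k\leq|w|\leq2$. A subsequence converges locally uniformly in $0<|w|<2$ to a possibly constant quasiregular mapping $h$ with $\max_{|w|=1}|h(w)|=1$. The zeros of $h$ are isolated, so $h$ has no zero on some sphere $S(0,t)$ with $1<t<2$. Along the subsequence, the degree of $(f-b)/|f-b|$ on $S(0,tr_k)$ is then eventually constant. But this degree differs by a constant from $n(\{r_0<|w|<tr_k\},b,f)$, which tends to infinity.
\end{proof}

\begin{lem}\label{Points}
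Suppose that $f$ has finitely many poles and that $\min_{|w|=r}|f(w)|\leq2r$ for all large $r$. Let $t\geq1$. Then there exist points $u_m,v_m$, defined for all large integers $m$, such that
\[
|v_m|=t,\qquad|u_m-v_m|\to0,\qquad|f(mu_m)|\leq1,\qquad|f(mv_m)|\geq m^2.
\]
\end{lem}

\begin{proof}
Put $F_m(w)=f(mw)$ and fix $0<\varepsilon<1/4$. There exists $k$, independent of $m$, such that we can choose $w_0,\dots,w_k\in S(0,t)$ with $|w_{j+1}-w_j|\leq\varepsilon$, where $|F_m|$ attains its maximum over $S(0,t)$ at $w_0$ and its minimum at $w_k$. For large $m$, the mapping $F_m$ has no poles in $|w|\geq1/2$, and by Lemma~\ref{Growth} and the hypothesis,
\[
\log|F_m(w_0)|\geq2\gamma^k\log m\quad\text{and}\quad|F_m(w_k)|\leq2tm<m^2.
\]
Let $j$ be the largest index with $\log|F_m(w_j)|\geq2\gamma^{k-j}\log m$. Then $j<k$, and the inequality \eqref{Harnack} fails for $w=w_j$ and $w'=w_{j+1}$. Hence $|F_m|\leq1$ at some point of $B(w_j,2\varepsilon)$, while $|F_m(w_j)|\geq m^2$. Letting $\varepsilon\to0$ sufficiently slowly with $m$ completes the proof.
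\end{proof}

\begin{prop}\label{PolyLike}
Let $x\notin E(f)$ and $\ell\in\mathbb N$. There exist $p\in\{1,2\}$, a Euclidean ball $V$, an island $U$ of order $p$ over $V$ with $\overline U\subset V$, and a point $b\in V\cap\Om(x)$ which has at least $\ell$ distinct preimages in $U$ under $f^p$.
\end{prop}

\begin{proof}
\emph{Case 1: $f$ has infinitely many poles.} Apply Lemma~\ref{Rescale}(b) to $f$ in a M\"obius chart at infinity. Some pole $y$ of $f$ is a value of the limit $h$. By Lemma~\ref{Islands} there is a ball $V$ about $y$ such that every neighbourhood of infinity contains a bounded island of order one over $V$. As $y$ is a pole, there is an island $G$ of order one, with $\overline G\subset V$, over some set $\Delta=\{|w|>R\}\cup\{\infty\}$. Choose pairwise disjoint islands $W_1,\dots,W_\ell\subset\Delta$ of order one over $V$, and put $U=G\cap f^{-1}(W_1\cup\dots\cup W_\ell)$ and $p=2$. Every point of $V$ has at least $\ell$ distinct preimages in $U$. Finally, $\Om(x)$ meets $\Delta$, so it meets $G\subset V$.

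\emph{Case 2: $|f|>2r$ on $S(0,r)$ for some arbitrarily large $r$.} Take $b\in\Om(x)\cap\R$ with infinitely many preimages. Choose such an $r$ so large that $B(0,r)$ contains $b$ and $\ell$ of its preimages. Then put $V=B(0,2r)$, $U=B(0,r)\cap f^{-1}(V)$ and $p=1$.

\emph{Case 3: neither of the above holds.} Put $I=\ell+2q$, $F_m(w)=f(mw)$ and $G_m=F_m/m$. Apply Lemma~\ref{Points} with $t=1,\dots,I$. After passing to a subsequence, we obtain points $z_j$ with $|z_j|=j$ such that no subsequence of $(F_m)$ or of $(G_m)$ is equicontinuous at $z_j$. After passing to further subsequences, Lemma~\ref{Rescale}(a) gives rescaled limits $\tilde h_j$ of $(F_m)$ and $h_j$ of $(G_m)$ at each $z_j$.

Write $j\to l$ if $z_l$ is a value of $h_j$. This relation fails for at most $qI$ ordered pairs $(j,l)$. So at least $I^2-2qI=\ell I$ ordered pairs satisfy both $j\to l$ and $l\to j$. Fix $j$ for which this happens for at least $\ell$ indices $l$.

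Choose $\varepsilon<1/2$ small enough for the finitely many applications of Lemma~\ref{Islands} that follow, and put $V_l=B(mz_l,m\varepsilon)$ with $m$ large. These balls are pairwise disjoint. Whenever $l\to l'$, Lemma~\ref{Islands} for $(G_m)$ shows that $V_l$ contains the closure of an island of order one over $V_{l'}$. By composition, $V=V_j$ contains the closures of $\ell$ islands of order two over $V$. They are disjoint, because $f$ maps them into different balls $V_l$. Let $U$ be their union and let $p=2$. Finally, some point of $\Om(x)\cap\R$ is a value of $\tilde h_j$. Lemma~\ref{Islands} for $(F_m)$ shows that, for large $m$, this point has a preimage $b\in V$ under $f$.
\end{proof}

\begin{lem}\label{Model}
There exists $K>1$, depending only on $f$, with the following property. For every $x\notin E(f)$ there exist $g,U,V,X$ satisfying \textup{(H)}, with $D$ arbitrarily large, such that $V$ is a Euclidean ball, $\overline U\subset V$, $g$ is a $K$-quasiregular restriction of $f$ or $f^2$, and $X\subset\overline{\Om(x)}$.
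\end{lem}

\begin{proof}
Take $K>\max\{K_O(f),K_I(f)\}^2$. Apply Proposition~\ref{PolyLike} with any $\ell>K$ and put $g=f^p|_U$, so that $D\geq\ell$. As $g$ is proper,
\[
X:=\overline{\Om(x)}\cap g^{-1}(\overline U)
\]
is a compact subset of $U$. As $g$ is open, $g^{-1}(X)\subset X$.

Let $Y=\bigcup_{n\geq0}g^{-n}(b)$. Then $g$ maps the subset $g^{-1}(Y)$ of $Y$ onto $Y$, and is not injective there, so $Y$ is infinite. Since $Y\setminus X$ lies in the finite set $\{b\}\cup g^{-1}(b)$, the set $X$ is infinite too.
\end{proof}

By Lemma~\ref{Model} and Proposition~\ref{Measure}, we have $H_{s'}\big(\overline{\Om(x)}\big)>0$ for arbitrarily large $s'$. A set of positive $H_{s'}$ measure has infinite $H_s$ measure for all $s<s'$. Together with Lemma~\ref{Cap}(d), this completes the proof of Theorem~\ref{Size}.

\section{Proof of Theorems~\ref{Agree}, \ref{Main}(i)--(vii) and~\ref{Sphere}}

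With Theorem~\ref{Size} in hand, we can argue much as in \cite{Be13,BN,Warren}. Let $f$ be as in Theorem~\ref{Main} or Theorem~\ref{Sphere}, let $\Omega$ be its domain, and consider the closed set
\[
J^*:=\bigcap_{x\notin E(f)}\overline{\Om(x)}.
\]
Every $x\notin E(f)$ has a preimage outside $E(f)$. This is clear if $f^{-1}(x)$ is finite, and otherwise it holds because $E(f)$ is finite. Applying the definition of $J^*$ to such a preimage shows that $J^*$ has property (vi).

\begin{lem}\label{Identify}
If $f$ is of transcendental type, then $J(f)=J^*$. If $f(\Omega)\subset\Omega$, then $\Jc(f)=J^*\cap\Omega$.
\end{lem}

\begin{proof}
Property (vi) and the finiteness of $E(f)$ give $J^*\subset J(f)$ and $J^*\cap\Omega\subset\Jc(f)$. For the reverse inclusions, fix $x\notin E(f)$.

Let $y$ belong to $\Jc(f)$ or to $J(f)\setminus\overline{\Om(\infty)}$, and let $U$ be a small open neighbourhood of $y$. The set $\bigcup_{k\geq0}f^k(U)$ is open and its complement has capacity zero. By Theorem~\ref{Size} it meets $\overline{\Om(x)}$, and hence $\Om(x)$. Thus $U$ meets $\Om(x)$, and so $y\in\overline{\Om(x)}$.

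Finally, suppose that $f$ is of transcendental type and $f^k(y)=\infty$ for some $k\geq0$. Then $f^k$ maps small neighbourhoods of $y$ onto neighbourhoods of infinity, and these meet $\Om(x)$. Hence $\overline{\Om(\infty)}\subset\overline{\Om(x)}$.
\end{proof}

This proves the first assertion of Theorem~\ref{Agree}, and allows us to verify the remaining properties for $J^*$.

Property (iv) is immediate. For (iii), let $y\in\Omega$ and $x\notin E(f)$. If $f(y)\in J^*$ and $U\subset\Omega$ is an open neighbourhood of $y$, then the open set $f(U)$ meets $\Om(x)$, so $U$ does as well. Conversely, if $y\in J^*$ and $U'$ is an open neighbourhood of $f(y)$, then (vi) applied to $f^{-1}(U')$ shows that $U'$ meets $\Om(x)$. This proves (iii), and (v) follows from (iii) and (iv). Property (i) follows from Lemma~\ref{Identify} and Theorem~\ref{Known}; in case (c) of that theorem, $J^*$ contains an infinite backward orbit by (iii).

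By (i) there exists $x\in J^*\setminus E(f)$. So (v) and Theorem~\ref{Size} give $H_s(J^*)>0$, for all $s>0$ in the transcendental case and for the exponent \eqref{exponent} otherwise. Let $U$ be an open set meeting $J^*$, and let $U_k$ be the open subset of $U$ on which $f^k$ is defined. By (iii) and (vi),
\[
J^*\setminus E(f)\subset\bigcup_{k\geq1}f^k(J^*\cap U_k).
\]
Because the gauge is logarithmic, locally H\"older mappings send $H_s$-null sets to $H_s$-null sets. Therefore $H_s(J^*\cap U)>0$. This gives the measure estimate in Theorem~\ref{Sphere}. It also gives (vii), as $s$ is arbitrary there, and it implies (ii).

It remains to show that $\Jc(f^n)=\Jc(f)$ when $f(\Omega)\subset\Omega$. Note that $f$ maps cofinite subsets of $\Omega$ to cofinite subsets. If $f$ is of transcendental type, then $f^n$ therefore takes all but finitely many values infinitely often, and so is of transcendental type. In the other case $\deg(f^n)>K_I(f^n)$. Thus the results above apply to $f^n$.

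The inclusion $\Jc(f^n)\subset\Jc(f)$ holds by definition. Suppose that $f(y)\in\Jc(f^n)$ and let $U$ be an open neighbourhood of $y$. By (vi) for $f^n$, the set $\bigcup_{k\geq1}f^{nk}(f(U))$ is cofinite. So is its image under $f^{n-1}$, which is $\bigcup_{k\geq2}f^{nk}(U)$. Hence $y\in\Jc(f^n)$. Taking $x\in\Jc(f^n)\setminus E(f)$, we conclude that
\[
\Jc(f)\subset\overline{\Om(x)}\cap\Omega\subset\Jc(f^n).
\]
This completes the proofs of Theorems~\ref{Agree} and~\ref{Sphere}.

\section{Proof of Theorem~\ref{Main}(viii)}

For uniformly quasiregular mappings, small islands over a fixed ball are obtained by applying Lemma~\ref{Rescale} to the iterates \cite{OP2}. That is not possible here. We use instead a volume argument in the tradition of \cite{FLM,Ly}, together with Przytycki's device of shrinking neighbourhoods \cite{Pr}. The branch set cannot be avoided, so we first bound the average amount of branching.

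\begin{lem}\label{Index}
The measure $\mu$ of Proposition~\ref{Measure} satisfies $\int\log i(y,g)\,d\mu(y)\leq\log K$.
\end{lem}

\begin{proof}
From $T\mu=\mu$ we get $\mu(g^{-1}(A))=\mu(A)$ for Borel sets $A$. So $g$ maps $\supp\mu$ into itself and preserves $\mu$. Suppose that the integral exceeds $\log K$. By Birkhoff's theorem there exist $K_1>K$ and $y\in\supp\mu$ such that
\[
\sigma_n:=\prod_{j<n}\big(i(g^j(y),g)/K_1\big)^{1/(d-1)}\to\infty.
\]
By Lemma~\ref{Holder} there exists $\Lambda_1\geq\Lambda$ such that
\[
L(g(A))\geq\big(N(A,g)/K_1\big)^{1/(d-1)}L(A)
\]
for all open sets $A$ which meet $X$ and have $L(A)\geq\Lambda_1$. Let $A$ be a chordal ball about $y$ with $L(A)\inf_{n\geq0}\sigma_n\geq\Lambda_1$. By induction, $L(g^n(A))\geq\sigma_nL(A)$ for all $n$. Hence $\mu(g^n(A))\to0$ by \eqref{Frostman}. This is impossible, since $\mu(g^n(A))\geq\mu(A)>0$.
\end{proof}

\begin{prop}\label{Shrink}
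Let $g,U,V,X$ be as in Lemma~\ref{Model}, with $D>K^{2d-1}$. Then there exist $x_0\in X\setminus E(f)$ and $r>0$ such that every neighbourhood of $x_0$ contains an island over $B(x_0,r)$.
\end{prop}

\begin{proof}
Fix $\kappa>K$ with $\lambda:=K^{d-1}\kappa^d/D<1$. For small $\delta>0$ and $y\in X$, put $N_\delta(y)=N(B(y,\delta),g)$. This function is lower semicontinuous, takes values in $\{1,\dots,D\}$, and decreases to $i(y,g)$ as $\delta\to0$. By Lemma~\ref{Index} we can fix $\delta$ with
\begin{equation}\label{average}
\int\log N_\delta\,d\mu<\log\kappa.
\end{equation}

There exists $\eta>0$ such that, for connected sets $W\subset U$ meeting $X$,
\begin{equation}\label{light}
\diam g(W)<\eta\quad\text{implies}\quad\diam W<\delta.
\end{equation}
Indeed, each $y\in X$ is the centre of a closed ball in $U$, of radius less than $\delta/2$, on whose boundary $|g-g(y)|\geq2\eta_y>0$. Choose a neighbourhood of $y$ in this ball on which $|g-g(y)|<\eta_y$. Finitely many such neighbourhoods cover $X$, and we let $\eta$ be the least of the corresponding $\eta_y$.

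\emph{Choice of $x_0$.} Consider a random backward orbit $(x_n)_{n\geq0}$ in $X$, where $x_0$ has law $\mu$, and $x_{n+1}$ equals $z\in g^{-1}(x_n)$ with probability $i(z,g)/D$. This Markov chain is stationary, since $T\mu=\mu$. By Poincar\'e's recurrence theorem, almost surely
\begin{equation}\label{recur}
\liminf_{n\to\infty}|x_n-x_0|=0.
\end{equation}
By Birkhoff's theorem and \eqref{average}, with positive probability there exists $n_0$ such that
\begin{equation}\label{product}
\prod_{j=1}^nN_\delta(x_j)\leq\kappa^n\quad\text{for all }n\geq n_0.
\end{equation}
As $\mu(E(f))=0$, we can therefore fix $x_0\in X\setminus E(f)$ and $\beta>0$ such that, for the chain started at $x_0$ and for every large $n_0$, the events \eqref{recur} and \eqref{product} hold together with probability greater than $\beta$. All probabilities below refer to this chain.

\emph{Volume estimate.} Let $r>0$ satisfy $B(x_0,er)\subset V$, and put $r_n=re^{1/n}$ for $n\geq1$. For $\rho\leq er$, let $W_n(\rho)$ be the component of $g^{-n}(B(x_0,\rho))$ containing $x_n$. It is mapped properly onto $B(x_0,\rho)$ by $g^n$. Let $m_n$ be the degree of $g^n$ on $W_n(r_n)$. A component on which $g^n$ has degree $m$ contains $x_n$ with probability $m/D^n$. So the expectation of $D^n|W_n(r_n)|/m_n$ is the total volume of the components, which is at most $|V|$. By Markov's inequality, the estimate
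\begin{equation}\label{volume}
|W_n(r_n)|\leq n^2m_nD^{-n}\quad\text{for all }n\geq n_0
\end{equation}
fails with probability at most $|V|\sum_{n\geq n_0}n^{-2}$, whatever the value of $r$.

Since $K_O(g^n)\leq K^n$ and $\log(r_n/r_{n+1})=1/(n^2+n)$, Lemma~\ref{Cap}(b) gives
\[
\capacity\big(W_n(r_n),\overline{W_n(r_{n+1})}\big)\leq\omega K^nm_n(n^2+n)^{d-1}.
\]
Hence, if \eqref{volume} holds, $n\geq n_0$ and $m_n\leq\kappa^n$, then Lemma~\ref{Cap}(c) yields
\begin{equation}\label{diameter}
\big(\diam W_n(r_{n+1})\big)^d\leq\tau_n:=c_d\,n^2(n^2+n)^{(d-1)^2}\lambda^n.
\end{equation}
Note that $\tau_n\to0$ and that $\tau_n$ does not depend on $r$.

\emph{Conclusion.} Fix a large $n_0$ such that $|V|\sum_{n\geq n_0}n^{-2}<\beta$ and $\tau_n<\eta^d$ for $n\geq n_0$. Next fix $r$ so small that $\diam W_n(er)<\eta$ for $0\leq n<n_0$ and each of the finitely many possible values of $x_n$. Finally, choose a backward orbit satisfying \eqref{recur}, \eqref{product} and \eqref{volume}; these hold together with positive probability.

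We show by induction that $\diam W_n(r_{n+1})<\eta$ for all $n\geq0$. This is true for $n<n_0$. Let $n\geq n_0$, and assume it for all smaller indices. For $1\leq j\leq n$ we have $g(W_j(r_n))\subset W_{j-1}(r_j)$, so $W_j(r_n)\subset B(x_j,\delta)$ by \eqref{light}. Therefore
\[
m_n\leq\prod_{j=1}^nN_\delta(x_j)\leq\kappa^n,
\]
and \eqref{diameter} completes the induction.

In particular, \eqref{diameter} holds for all $n\geq n_0$. So the islands $W_n(r)$ over $B(x_0,r)$ have diameters tending to zero. As $x_n\in W_n(r)$, the result follows from \eqref{recur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(viii)]
Let $G$ be an open set meeting $J(f)$. By (ii) it still meets $J(f)$ after finitely many points are removed. So it suffices to find one periodic point in $G$, and we may choose $x\in G\cap J(f)$ with $x\notin E(f)\cup\{\infty\}$. Lemma~\ref{Model} and Proposition~\ref{Shrink} provide a point $x_0\in\overline{\Om(x)}\setminus E(f)$ and a radius $r$.

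The ball $B(x_0,r)$ meets $\Om(x)$. Hence, for small $\varepsilon$, it contains an island over $B:=B(x,\varepsilon)\subset G$. By (vi) there exist $w_0\in B$ and $k\geq1$ with $f^k(w_0)=x_0$. Hence $B$ contains the closure of an island of order $k$ over a small ball about $x_0$. By Proposition~\ref{Shrink}, this small ball contains an island over $B(x_0,r)$. Composing the three islands, we obtain an island $W$ of some order $n\geq1$ over $B$, with $\overline W\subset B$.

Choose $\varepsilon'<\varepsilon$ with $\overline W\subset B(x,\varepsilon')$, and put $W'=W\cap f^{-n}(B(x,\varepsilon'))$. Then $\overline{W'}\subset W$, and
\[
|f^n(w)-x|=\varepsilon'>|w-x|\quad\text{for }w\in\partial W'.
\]
So the homotopy $f^n(w)-x-t(w-x)$, $0\leq t\leq1$, has no zero on $\partial W'$. The degree of $f^n(w)-w$ on $W'$ at $0$ therefore equals $n(W',x,f^n)\geq1$. Thus $f^n$ has a fixed point in $W'\subset G$.
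\end{proof}

\end{document}
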